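\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\MM}{\mathbb M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ss}{\mathcal S}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\maxsrk}{maxsrk}
\DeclareMathOperator{\maxw}{maxw}

\title{A short proof of the classification of optimal anticodes in the sum-rank metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
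\maketitle

\begin{abstract}
Camps Moreno, Gorla, Landolina, Lorenzo Garc\'ia, Mart\'inez-Pe\~nas, and Salizzoni proved an Anticode Bound for sum-rank metric codes, and showed that the codes attaining it are the products of optimal anticodes in the rank and Hamming metrics. We give a short, self-contained proof of both results. We show that the bound holds for all cosets of a code and is strict for all but at most one of them. The product decomposition then follows because an integer $m\geq 2$ cannot divide two consecutive integers. The proof works over every field and has no exceptional cases.
\end{abstract}

\section*{Introduction}

An anticode bound limits the dimension of a linear code in terms of the largest weight of a codeword. The codes that attain it are called optimal anticodes, and they can be used to define generalized weights \cite{Rav16}. In the rank metric, the bound is due to Flanders \cite{Fla62} for large enough fields and to Meshulam \cite{Mes85} for all fields; see \cite{Wig26} for a recent proof by duality. De Seguins Pazzis \cite{dSP10} treated affine spaces of matrices. He showed that the extremal ones are linear, with an exception in $\F_2^{2\times 2}$.

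For the sum-rank metric, Camps Moreno et al.\ proved an Anticode Bound \cite[Theorem~3.1]{CGL} and classified the codes that attain it \cite[Theorem~3.11]{CGL}; see also the survey \cite{GMS23}. Their proof uses K\"onig's Theorem, the equality case for affine spaces, the explicit description of optimal rank-metric anticodes, and several results on generating an anticode by words of large weight. The binary field needs additional arguments, among them a case analysis in $\F_2^{2\times 2}$. Byrne, Gluesing-Luerssen, and Ravagnani \cite{BGR} obtained a product decomposition for a narrower class of anticodes. Starting from Meshulam's theorem, they determine the shape of an echelon basis, normalize it, and test explicit combinations of its elements.

In this note we derive both theorems of \cite{CGL}, in full generality, from one statement about cosets (Theorem~\ref{thm:cosets}): the bound is strict for every coset of a code, with at most one exception. We never need to know which coset is the exception. This is what removes the special treatment of $\F_2$ and the need to describe or generate any anticode. If an optimal anticode did not split off a block with $m\geq 2$ rows, then two of its fibers would have consecutive maximum weights, both divisible by $m$ (Lemma~\ref{lem:split}). Only elementary linear algebra is used.

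Several ingredients come from earlier work. The proof of Theorem~\ref{thm:cosets} follows Meshulam's method of leading entries \cite{Mes85}, which was applied to block diagonal matrices in \cite{BGR} and to cosets in \cite[Section~2]{CGL}. Adjoining a coset representative with coefficient $0$ or $1$ appears in \cite[Corollary~2.7]{CGL}. We compute a coefficient of a determinant as Guterman, Meshulam, and Spiridonov do in \cite[Section~2]{GMS22}, and then use the multilinear case of Alon's Combinatorial Nullstellensatz \cite{Alo99}, whose one-line proof we include. The standard partition of a rectangle into cyclic diagonals replaces K\"onig's Theorem. In Lemma~\ref{lem:split}, the projection and its fibers are those of \cite{CGL}, and the device of finding a word of large weight in a translate of a hyperplane is used in \cite[proof of Proposition~1]{dSP11}. Our contribution is the formulation of Theorem~\ref{thm:cosets} and the divisibility argument that deduces the classification from it.

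Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:cosets} contains the result on cosets, and Section~\ref{sec:OAC} proves the bound and the classification.

\section{Preliminaries and notation}\label{sec:prelim}

Let $\F$ be any field; the setting of \cite{CGL} is $\F=\F_q$. We write $[r]=\{1,\ldots,r\}$. The ambient space is
$$\MM=\F^{m_1\times n_1}\times\cdots\times\F^{m_\ell\times n_\ell},
\qquad m_1\geq\cdots\geq m_\ell,\qquad 1\leq n_i\leq m_i.$$
A \textbf{code} is a linear subspace of $\MM$. The \textbf{sum-rank weight} of $C=(C_1,\ldots,C_\ell)\in\MM$ is $\srk(C)=\sum_i\rk(C_i)$, and $\maxsrk(\Cc)$ is its largest value on a code $\Cc$. The Anticode Bound involves a rescaled version of this weight.

\begin{definition}
For $C\in\MM$ and a nonempty set $\Ss\subseteq\MM$, put
$$w(C)=\sum_{i=1}^\ell m_i\rk(C_i)\qquad\text{and}\qquad \maxw(\Ss)=\max_{C\in\Ss}w(C).$$
A code $\Cc$ is an \textbf{optimal anticode} if $\dim(\Cc)=\maxw(\Cc)$.
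\end{definition}

We use the same notation in any product of some of the factors of $\MM$. On a single factor $\F^{m\times n}$ we have $w=m\rk$, and on a product of $1\times1$ factors $w$ is the Hamming weight. In these two cases the definition gives the usual optimal anticodes of the rank metric and of the Hamming metric.

We identify $C\in\MM$ with the block diagonal matrix with blocks $C_1,\ldots,C_\ell$. The \textbf{pivot} of a nonzero matrix is the position of the leftmost nonzero entry in its first nonzero row.

\section{Maximal weight in cosets of sum-rank metric codes}\label{sec:cosets}

In this section we show that, of any two cosets of a code, one contains a word whose weight $w$ exceeds the dimension of the code.

\begin{theorem}\label{thm:cosets}
Let $\V\subseteq\MM$ be a code. At most one coset $\Ss$ of $\V$ in $\MM$ satisfies $\maxw(\Ss)\leq\dim(\V)$.
\end{theorem}

\begin{proof}
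Let $d=\dim(\V)$ and let $A+\V$ and $A'+\V$ be distinct cosets. Gaussian elimination gives a basis $B_1,\ldots,B_d$ of $\V$ and a nonzero $B_0\in A'-A+\V$ such that $B_0,\ldots,B_d$ have distinct pivots. Adding to $A$ any subset of $B_0,\ldots,B_d$ gives an element of one of the two cosets. We find such an element $X$ with $w(X)\geq d+1$.

Suppose that $p_i$ of the $d+1$ pivots lie in the $i$th block. Partition the positions $(s,t)\in[m_i]\times[n_i]$ of this block according to $s-t$ modulo $m_i$. Since $n_i\leq m_i$, two positions in the same class share neither a row nor a column. Some class contains $r_i\geq p_i/m_i$ pivots, and we select these. Doing so for every block, we obtain $r=r_1+\cdots+r_\ell$ pivots in distinct rows and columns. Number them from top to bottom, and let $M_1,\ldots,M_r\in\{B_0,\ldots,B_d\}$ be the matrices to which they belong.

Denote by a bar the $r\times r$ submatrix on the selected rows and columns. The first $j-1$ rows of $\bar M_j$ vanish; let $v_j$ be its $j$th row. The vectors $v_1,\ldots,v_r$ are linearly independent, since their first nonzero entries lie in distinct columns. Consider the polynomial
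$$P(x_1,\ldots,x_r)=\det(\bar A+x_1\bar M_1+\cdots+x_r\bar M_r).$$
The $j$th row of this matrix involves only $x_1,\ldots,x_j$. When we expand by linearity in the rows, the monomial $x_1\cdots x_r$ therefore arises only by taking $x_jv_j$ from row $j$ for every $j$. Every other monomial of $P$ omits a variable, because $\deg P\leq r$, and so it cancels in the alternating sum
$$\sum_{x\in\{0,1\}^r}(-1)^{r-(x_1+\cdots+x_r)}P(x)=\det(v_1,\ldots,v_r)\neq0.$$
Hence there is $x\in\{0,1\}^r$ such that $X=A+\sum_jx_jM_j$ has $\bar X$ invertible. As $\bar X$ is block diagonal with blocks of size $r_i\times r_i$, we get $\rk(X_i)\geq r_i$ for all $i$. Thus $w(X)\geq\sum_im_ir_i\geq\sum_ip_i=d+1$.
\end{proof}

The next example, taken from \cite{dSP10} and \cite[Example~2.10]{CGL}, shows that the exceptional coset can differ from $\V$. It is the source of the special cases in \cite{CGL}, whereas Theorem~\ref{thm:cosets} covers it like any other code.

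\begin{example}
In $\F_2^{2\times2}$, let
$$\V=\left\{\begin{pmatrix}a&0\\b&a\end{pmatrix}:a,b\in\F_2\right\},\qquad
\Ss=\begin{pmatrix}1&0\\0&0\end{pmatrix}+\V.$$
Every matrix in $\Ss$ has rank one, so $\maxw(\Ss)=2=\dim(\V)$, while $\maxw(\V)=4$.
\end{example}

\section{The Anticode Bound and its equality case}\label{sec:OAC}

We begin with the bound. The case $\Ss=\Cc$ of the next statement is \cite[Theorem~3.1]{CGL}.

\begin{theorem}[Anticode Bound]\label{thm:bound}
Every coset $\Ss$ of a code $\Cc\subseteq\MM$ satisfies
$$\dim(\Cc)\leq\maxw(\Ss).$$
In particular, $\dim(\Cc)\leq m\maxsrk(\Cc)$ when all the $m_i$ are equal to $m$.
\end{theorem}

\begin{proof}
This is clear for $\Cc=0$. Otherwise $\Ss$ contains two distinct cosets of a hyperplane of $\Cc$, so $\maxw(\Ss)>\dim(\Cc)-1$ by Theorem~\ref{thm:cosets}.
\end{proof}

The following lemma is the main step of the classification.

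\begin{lemma}\label{lem:split}
Let $\ell\geq2$ and write $\MM=\F^{m_1\times n_1}\times\MM'$. If $m_1\geq2$, then every optimal anticode $\Cc\subseteq\MM$ is a product $\B\times\A$ of codes $\B\subseteq\F^{m_1\times n_1}$ and $\A\subseteq\MM'$.
\end{lemma}

\begin{proof}
Let $\A$ be the projection of $\Cc$ to $\MM'$ and let $\B=\{X:(X,0)\in\Cc\}$. Put $a=\dim(\A)$ and $b=\dim(\B)$, so that $\dim(\Cc)=a+b$. For $Y\in\A$, the fiber $\Ss_Y=\{X:(X,Y)\in\Cc\}$ is a coset of $\B$. Since $\Cc$ is optimal,
\begin{equation}\label{eq:fiber}
\maxw(\Ss_Y)+w(Y)\leq a+b\qquad\text{for all }Y\in\A.
\end{equation}
If $\Cc\neq\B\times\A$, then $\{Y:(0,Y)\in\Cc\}$ is a proper subspace of $\A$, so it lies in a hyperplane $\Hh$ of $\A$. Elements of $\A$ in different cosets of $\Hh$ then have different fibers.

By Theorem~\ref{thm:bound}, there is $Y\in\A$ with $w(Y)\geq a$. The same theorem, applied to a coset of $\Hh$ in $\A$ that does not contain $Y$, gives $Z\in\A$ with $w(Z)\geq a-1$ and $\Ss_Z\neq\Ss_Y$. By \eqref{eq:fiber},
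$$\maxw(\Ss_Y)\leq b\qquad\text{and}\qquad\maxw(\Ss_Z)\leq b+1.$$
The first inequality is an equality by Theorem~\ref{thm:bound}. So is the second, since by Theorem~\ref{thm:cosets} no coset of $\B$ other than $\Ss_Y$ has $\maxw\leq b$. But all values of $w$ on $\F^{m_1\times n_1}$ are multiples of $m_1$. Hence $m_1$ divides both $b$ and $b+1$, which contradicts $m_1\geq2$.
\end{proof}

We can now prove the classification \cite[Theorem~3.11]{CGL}. For $k=\ell$, the last factor below is omitted.

\begin{theorem}\label{thm:OAC}
Let $k$ be the number of indices $i$ with $m_i\geq2$. The optimal anticodes in $\MM$ are exactly the products
$$\Cc_1\times\cdots\times\Cc_k\times\Cc',$$
where each $\Cc_i\subseteq\F^{m_i\times n_i}$ is an optimal rank-metric anticode and $\Cc'\subseteq\F^{\ell-k}$ is an optimal Hamming-metric anticode.
\end{theorem}

\begin{proof}
The difference $\maxw(\Cc)-\dim(\Cc)$ is additive over products of codes, and it is nonnegative by Theorem~\ref{thm:bound}. So a product is an optimal anticode if and only if all its factors are. In particular, the products in the statement are optimal. Conversely, Lemma~\ref{lem:split} splits the first $k$ blocks off an optimal anticode one at a time, the remaining factor being optimal at each step.
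\end{proof}

We conclude by observing that the same argument also splits the Hamming factor when the field is not binary. This recovers \cite[Proposition~9]{Rav16} and the nonbinary case of \cite[Corollary~3.13]{CGL}.

\begin{corollary}
If $|\F|>2$, then every optimal anticode in $\MM$ is a product of $\ell$ optimal rank-metric anticodes.
\end{corollary}

\begin{proof}
It suffices to prove Lemma~\ref{lem:split} without the assumption $m_1\geq2$. In its proof, there are now at least two cosets of $\Hh$ in $\A$ that do not contain $Y$. By Theorem~\ref{thm:cosets}, one of them contains a $Z$ with $w(Z)\geq a$. By \eqref{eq:fiber}, the distinct cosets $\Ss_Y$ and $\Ss_Z$ both have $\maxw\leq b$, contradicting Theorem~\ref{thm:cosets}.
\end{proof}

The assumption on $\F$ is needed: the even-weight code in $\F_2^3$ is an optimal anticode, but it is not a product.

\end{document}
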